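\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\R{\mathbb{R}}
\def\Mc{\mathcal{M}}
\def\eps{\varepsilon}
\DeclareMathOperator{\supp}{supp}

\title{Martingale Transport Plans\\ with Bounded Increments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We settle the uniqueness question for martingale optimal transport on the line under a one-sided or two-sided bound on the increment, for general marginals and every payoff satisfying the martingale Spence--Mirrlees condition. The optimizer is unique if the terminal law has no atoms, and it is carried by three graphs if the initial law has no atoms. In contrast with the unconstrained problem, an atomless initial law does not guarantee uniqueness, two graphs do not suffice, and the optimizer may depend on the payoff.
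\end{abstract}

\section{Introduction}

Martingale optimal transport asks for the extreme values of $\E[c(X,Y)]$ over all martingales $(X,Y)$ with prescribed marginals $\mu$ and $\nu$. It arose in the model-free pricing of derivatives \cite{HN12,BHP13,GHT14}. Its basic structural result is a counterpart of Brenier's theorem \cite{Br91}, due to Beiglb\"ock and Juillet \cite{BJ16} and extended in \cite{HT16,BHT17}. If $c$ satisfies the martingale Spence--Mirrlees condition, then the optimizer is unique, it is the same for all such $c$, and for atomless $\mu$ it is carried by two graphs. This optimizer is the left-curtain coupling.

The left-curtain coupling may have large downward jumps. One would often like to exclude these by a constraint such as $|Y-X|\le k$ or $Y\ge X-k$, which expresses a price limit or a bound on volatility. In classical transport, Brenier's theorem survives a bound on the displacement \cite{JS12}. For martingales, the constrained problem was studied by Bayraktar, Zhang and Zhou \cite{BZZ21}, who proved existence, duality and a monotonicity principle.

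The closest result to ours is the recent work of Bayraktar and Zhang \cite{BZ26}. They solve the problem with the constraint $Y\ge X-k$ when $\mu$ and $\nu$ are uniform on $[-1,1]$ and $[-2,2]$. Their optimizer is carried by two graphs and is common to a whole class of Spence--Mirrlees payoffs. They do not assert that it is unique. They also show by an example that the constrained version of left-monotonicity does not imply optimality, so the route to uniqueness taken in \cite{BJ16,BHT17} is closed. To our knowledge it has remained open which parts of the martingale Brenier theorem hold under the constraint for general marginals.

We answer this question for each of the three parts. The optimizer is \emph{unique} whenever $\nu$ has no atoms, and also whenever $\mu$ has no atoms and is supported on a half-line $[x_0,\infty)$ (Theorem \ref{thm:main}). Uniqueness can fail when $\mu$ is only assumed to have a density (Proposition \ref{prop:nonunique}). For atomless $\mu$ the optimizer is carried by \emph{three} graphs, and this number cannot be lowered (Proposition \ref{prop:three}). Finally, the optimizer \emph{depends on the payoff}, even for marginals with smooth densities (Proposition \ref{prop:depends}). The three-graph structure, and uniqueness for atomless $\nu$, hold for a large class of state-dependent bounds. We also give an explicit existence criterion for one-sided bounds.

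With three graphs the martingale condition no longer determines the transition probabilities, so the usual averaging argument does not give uniqueness. We show instead that the middle one of the three target points determines its source. The difference of two optimizers then yields an invariant measure for a martingale kernel on the target line, and this forces the difference to vanish.

\section{Constrained martingale optimal transport}

Let $(X,Y)$ be the coordinate process on $\R^2$, and let $\mu,\nu$ be probability measures on $\R$ with finite first moments. We write $\Mc(\mu,\nu)$ for the set of laws $\P$ on $\R^2$ under which $X\sim\mu$, $Y\sim\nu$ and $\E^\P[Y|X]=X$. This set is convex and weakly compact \cite{BHP13}. It is non-empty exactly when $\mu\preceq\nu$ in convex order \cite{St65}.

The constraint is given by Borel functions $a,b:\R\to[-\infty,\infty]$ with $a(x)\le x\le b(x)$. We set
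\[
I_x:=[a(x),b(x)]\cap\R,\qquad G:=\{(x,y):y\in I_x\},
\]
and $\Mc_G(\mu,\nu):=\{\P\in\Mc(\mu,\nu):\P[G]=1\}$. Throughout the paper we assume that
\begin{equation}\label{N}
\text{for all } x<x',\qquad a(x')\le a(x)\quad\text{or}\quad b(x')\ge b(x).
\end{equation}
This holds for an arbitrary $a$ if $b$ is non-decreasing, and for an arbitrary $b$ if $a$ is non-increasing. It therefore covers every one-sided constraint, proportional price limits, and the constraint $|y-x|\le s(x)$ for any $1$-Lipschitz $s\ge0$. The main example is
\[
G(k,k'):=\{(x,y):-k\le y-x\le k'\},\qquad k,k'\in(0,\infty].
\]

The payoff $c:\R^2\to\R$ is continuous, and we assume that $|c(x,y)|\le c_1(x)+c_2(y)$ on $\supp\mu\times\supp\nu$ for some $c_1\in L^1(\mu)$, $c_2\in L^1(\nu)$. The constrained transport problem is
\begin{equation}\label{P}
\mathbf P_G(c):=\sup_{\P\in\Mc_G(\mu,\nu)}\E^\P[c(X,Y)].
\end{equation}
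Existence of a solution is standard, cf.\ \cite{BZZ21}. We give the argument because $a$ and $b$ are only measurable.

\begin{Proposition}\label{prop:exist}
The set $\Mc_G(\mu,\nu)$ is convex and weakly compact. If it is non-empty, then $\mathbf P_G(c)$ has a solution.
\end{Proposition}

\begin{proof}
Convexity is clear. Let $\P_n\in\Mc_G(\mu,\nu)$ converge to $\P$. By Lusin's theorem there is a compact set $K$ with $\mu(K)\ge1-\eps$ on which $a$ and $b$ are continuous. The set $G\cap(K\times\R)$ is closed and has $\P_n$-measure at least $1-\eps$. Hence $\P[G]\ge1-\eps$ for every $\eps>0$, which proves compactness. The bound on $c$ makes $c(X,Y)$ uniformly integrable over $\Mc(\mu,\nu)$, so $\P\mapsto\E^\P[c(X,Y)]$ is continuous.
\end{proof}

We also recall a consequence of Kellerer's duality theorem \cite{Ke84}; see \cite{BGMS09} and \cite[Theorem 3.1]{BJ16}.

\begin{Theorem}\label{thm:kellerer}
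Let $\P$ be a probability measure on a Polish space $Z$, and let $B\subset Z^3$ be a Borel set. Then at least one of the following holds.
\begin{enumerate}
\item[\rm(i)] There is a Borel set $N$ with $\P[N]=0$ such that every element of $B$ has a coordinate in $N$.
\item[\rm(ii)] There is a non-zero measure $\gamma$ concentrated on $B$ whose three marginals are dominated by $\P$.
\end{enumerate}
\end{Theorem}

\section{Monotone transport plans}

For $\Gamma\subset\R^2$ we write $\Gamma_x:=\{y:(x,y)\in\Gamma\}$. When $G=\R^2$, the next definition is the left-monotonicity of \cite{BJ16}. A constrained version of this notion also appears in \cite{BZ26}.

\begin{Definition}
A Borel set $\Gamma\subset G$ is $G$-monotone if there are no points $(x,y_0),(x,y_1),(x',y')\in\Gamma$ such that
\begin{equation}\label{forbidden}
x<x',\qquad y_0<y'<y_1,\qquad y_0,y_1\in I_{x'}.
\end{equation}
\end{Definition}

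\begin{Definition}
The payoff $c$ satisfies the martingale Spence--Mirrlees condition if $c(x',\cdot)-c(x,\cdot)$ is strictly convex for all $x<x'$.
\end{Definition}

This is an integrated form of the condition $c_{xyy}>0$ of \cite{HT16}. It holds for $c(x,y)=-h(y-x)$ whenever $h'$ is strictly convex. The following result is a form of the monotonicity principle of \cite{BJ16,BZZ21}. We prove it directly, using the three-point exchange of \cite{BJ16,BHT17}.

\begin{Theorem}\label{thm:monotone}
If $c$ satisfies the martingale Spence--Mirrlees condition, then every solution of $\mathbf P_G(c)$ is concentrated on a $G$-monotone set.
\end{Theorem}

\begin{proof}
Let $\P$ be a solution. Apply Theorem \ref{thm:kellerer} to the set $B$ of triples $((x,y_0),(x,y_1),(x',y'))\in G^3$ satisfying \eqref{forbidden}. In case (i), the set $\Gamma:=G\setminus N$ is as required.

In case (ii), define $\lambda\in(0,1)$ on $B$ by $y'=\lambda y_0+(1-\lambda)y_1$, and put
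\begin{align*}
\alpha&:=\int\big[\lambda\delta_{(x,y_0)}+(1-\lambda)\delta_{(x,y_1)}+\delta_{(x',y')}\big]\,d\gamma,\\
\alpha'&:=\int\big[\lambda\delta_{(x',y_0)}+(1-\lambda)\delta_{(x',y_1)}+\delta_{(x,y')}\big]\,d\gamma .
\end{align*}
Then $\alpha\le3\P$. The measures $\alpha$ and $\alpha'$ have the same marginals, and they give the same integral to $h(x)(y-x)$ for every bounded Borel $h$. Moreover $\alpha'$ is concentrated on $G$, because $y_0,y_1\in I_{x'}$ and $y'\in(y_0,y_1)\subset I_x$. Hence $\P+(\alpha'-\alpha)/3\in\Mc_G(\mu,\nu)$. With $\varphi:=c(x',\cdot)-c(x,\cdot)$, strict convexity gives
\[
\alpha'(c)-\alpha(c)=\int\big[\lambda\varphi(y_0)+(1-\lambda)\varphi(y_1)-\varphi(y')\big]\,d\gamma>0 .
\]
This contradicts the optimality of $\P$.
\end{proof}

We now bound the sections of a monotone set. The labelling by rationals used here and in Lemma \ref{lem:inner} is a variant of the accumulation arguments of \cite{BJ16}.

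\begin{Proposition}\label{prop:sections}
Let $\Gamma$ be $G$-monotone. There is a countable set $C\subset\R$ such that for every $x\notin C$:
\begin{enumerate}
\item[\rm(i)] $\Gamma_x$ has at most three points;
\item[\rm(ii)] if $\Gamma_x$ has three points, then $\min\Gamma_x=a(x)$ or $\max\Gamma_x=b(x)$. If $b$ is non-decreasing, the first equality holds.
\end{enumerate}
\end{Proposition}

\begin{proof}
(i) To each $x$ whose section has at least four points, attach points $y_i\in\Gamma_x$ and a rational label $(s_1,s_2,s_3)$ with
\[
y_0<s_1<y_1<s_2<y_2<s_3<y_3 .
\]
Suppose that $x<x'$ have the same label, and write $y_i'$ for the points attached to $x'$. Then $y_1,y_2\in(y_0',y_3')\subset I_{x'}$. By \eqref{N}, also $y_0\in I_{x'}$ or $y_3\in I_{x'}$. In the first case the points $y_0<y_1'<y_2$ satisfy \eqref{forbidden}, and in the second case the points $y_1<y_2'<y_3$ do. So each label is used at most once.

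(ii) If $\Gamma_x$ contains points with $a(x)<y_0<y_1<y_2<b(x)$, choose a rational label with
\[
a(x)<s_0<y_0<s_1<y_1<s_2<y_2<s_3<b(x).
\]
If $x<x'$ have the same label, then $y_0,y_2\in I_{x'}$ and $y_0<y_1'<y_2$, which is forbidden. If $b$ is non-decreasing, then $y_2\le b(x')$ holds automatically. We may then drop $s_3$ and allow $y_2=b(x)$.
\end{proof}

Before turning to uniqueness we dispose of the case of an upper bound alone. We use the following facts from \cite{BJ16}. Let $\alpha,\beta$ be finite measures with finite first moments such that $\alpha(f)\le\beta(f)$ for all convex $f\ge0$. Then the set of measures $\theta$ with $\alpha\preceq\theta\le\beta$ is non-empty and has a least element $S^\beta(\alpha)$ in convex order. If $\mu\preceq\nu$, then $\Mc(\mu,\nu)$ contains exactly one left-monotone plan $\P_{\rm lc}$, and this plan sends $\mu|_{(-\infty,t]}$ to $S^\nu(\mu|_{(-\infty,t]})$ for every $t$.

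\begin{Proposition}\label{prop:onesided}
Let $\mu\preceq\nu$, let $a\equiv-\infty$, and let $b$ be non-decreasing and right-continuous. Then $\Mc_G(\mu,\nu)$ is non-empty if and only if
\begin{equation}\label{hall}
\int_{\{x\le t\}}f\,d\mu\le\int_{\{y\le b(t)\}}f\,d\nu\qquad\text{for all }t\in\R\text{ and all convex }f\ge0 .
\end{equation}
In this case $\P_{\rm lc}$ is the only solution of $\mathbf P_G(c)$, for every $c$ satisfying the martingale Spence--Mirrlees condition.
\end{Proposition}

\begin{proof}
Necessity follows from Jensen's inequality, since $X\le t$ implies $Y\le b(t)$. Conversely, \eqref{hall} provides a measure $\theta\le\nu$, carried by $\{y\le b(t)\}$, with $\mu|_{(-\infty,t]}\preceq\theta$. As $S^\nu(\mu|_{(-\infty,t]})\preceq\theta$, the former measure is carried by $\{y\le b(t)\}$ as well. Thus $\P_{\rm lc}[X\le t,\,Y>b(t)]=0$ for all rational $t$, and right-continuity gives $\P_{\rm lc}[G]=1$.

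For the present $G$, the last condition in \eqref{forbidden} is automatic. So every solution is left-monotone by Theorem \ref{thm:monotone}.
\end{proof}

The reflection $(x,y)\mapsto(-x,-y)$ turns \eqref{hall} into an existence criterion for the constraint $Y\ge X-k$. It does not solve the optimization problem in that case, because it reverses the Spence--Mirrlees condition.

\section{Uniqueness of the optimal transport plan}

Call a point $(x,y)\in\Gamma$ \emph{inner} if $\Gamma_x$ contains points on both sides of $y$. Under a lower bound, several sources may be sent to the same target. The key observation is that, with countably many exceptions, a target is inner for at most one of them.

\begin{Lemma}\label{lem:inner}
Let $\Gamma$ be $G$-monotone. The set $E$ of all $y$ such that $(x,y)$ is inner for two different values of $x$ is countable.
\end{Lemma}

\begin{proof}
For $y\in E$, choose $x<x'$ such that $(x,y)$ and $(x',y)$ are inner, and choose $l<y<r$ in $\Gamma_x$. Note that $a(x')<y<b(x')$. By monotonicity, $l$ and $r$ do not both belong to $I_{x'}$. Hence $l<a(x')$ or $r>b(x')$.

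Consider the points $y$ for which $l<a(x')$. Attach to each a rational label $(\rho,s,s',t)$ with
\[
x<\rho<x',\qquad l<s<a(x')<s'<y<t<r .
\]
Suppose that $y_1<y_2$ have the same label, and let $(x_i,x_i',l_i,r_i)$ be the corresponding choices. Then
\[
x_1<\rho<x_2'\qquad\text{and}\qquad a(x_1)\le l_1<s<a(x_2').
\]
By \eqref{N} it follows that $r_1\le b(x_1)\le b(x_2')$. We also have $a(x_2')<s'<y_1$. So $y_1$ and $r_1$ belong to $\Gamma_{x_1}\cap I_{x_2'}$, while $y_2\in\Gamma_{x_2'}$ satisfies $y_1<y_2<t<r_1$. This is forbidden, so each label is used at most once.

The points with $r>b(x')$ are treated in the same way after reversing the $y$-axis. This reversal preserves both \eqref{N} and \eqref{forbidden}.
\end{proof}

Until Theorem \ref{thm:main} we fix two plans $\P_1,\P_2\in\Mc(\mu,\nu)$ concentrated on the \emph{same} $G$-monotone set $\Gamma$. Passing to a subset, we may assume that $\Gamma$ is $\sigma$-compact. Then $l(x):=\inf\Gamma_x$ and $r(x):=\sup\Gamma_x$ are Borel functions, and the set $M$ of inner points is Borel. With $C$ as in Proposition \ref{prop:sections}, put
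\[
M_0:=M\setminus(C\times\R),\qquad m:=(\P_1-\P_2)|_M .
\]
For $(x,y)\in M_0$ we have $\Gamma_x=\{l,y,r\}$, where $l=l(x)$ and $r=r(x)$. On $M_0$ we define $p,q\in(0,1)$ by
\[
p+q=1,\qquad p\,l+q\,r=y .
\]

\begin{Lemma}\label{lem:balance}
Assume that $\mu$ or $\nu$ has no atoms. Then
\begin{equation}\label{balance}
\int_M\delta_y\,dm=\int_{M_0}(p\,\delta_l+q\,\delta_r)\,dm
\end{equation}
as signed measures on $\R$. Moreover, $m=0$ implies $\P_1=\P_2$.
\end{Lemma}

\begin{proof}
For $\mu$-a.e.\ $x\notin C$, the difference $\Delta_x$ of the two conditional laws of $Y$ given $X=x$ is a signed measure on $\Gamma_x$ with mass zero and first moment zero. It vanishes if $\Gamma_x$ has at most two points. If $\Gamma_x=\{l,y,r\}$, it equals $\Delta_x(\{y\})(\delta_y-p\delta_l-q\delta_r)$.

The points of $\Gamma\cap(C\times\R)$ which are not inner form a countable set. This set is null for $\P_1$ and $\P_2$, since one marginal has no atoms. Altogether,
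\[
\P_1-\P_2=m-\int_{M_0}\big(p\,\delta_{(x,l)}+q\,\delta_{(x,r)}\big)\,dm .
\]
Both claims follow, as $\P_1-\P_2$ has second marginal zero.
\end{proof}

We shall use twice that a Borel map $T$ which is injective on a Borel set carrying a signed measure $\kappa$ satisfies $|T_\#\kappa|=T_\#|\kappa|$. Indeed, by the Lusin--Souslin theorem, $T$ maps a Hahn decomposition of that set to two disjoint Borel sets.

The next proof adapts a familiar fact: the variation of a finite invariant signed measure of a Markov kernel is again invariant. It takes the place of the acyclicity arguments of classical transport \cite{HW95}.

\begin{Proposition}\label{prop:nu}
If $\nu$ has no atoms, then $\P_1=\P_2$.
\end{Proposition}

\begin{proof}
Define two finite positive measures on $\R$ by
\[
\eta:=\int_M\delta_y\,d|m|,\qquad \eta':=\int_{M_0}(p\,\delta_l+q\,\delta_r)\,d|m| .
\]
By Lemma \ref{lem:inner}, $Y$ is injective on $M\setminus(\R\times E)$. This set carries $m$, because $\nu(E)=0$. So the variation of the left-hand side of \eqref{balance} is exactly $\eta$. The variation of the right-hand side is at most $\eta'$. Thus $\eta\le\eta'$. On the other hand,
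\[
\eta'(\R)=|m|(M_0)\le|m|(M)=\eta(\R).
\]
Therefore $\eta=\eta'$ and $|m|(M\setminus M_0)=0$.

Since $\eta\le2\nu$, the strictly convex function $f(y):=\sqrt{1+y^2}$ is $\eta$-integrable. We obtain
\[
0=\eta'(f)-\eta(f)=\int_{M_0}\big[p f(l)+q f(r)-f(y)\big]\,d|m| .
\]
The integrand is strictly positive. Hence $m=0$, and Lemma \ref{lem:balance} applies.
\end{proof}

An atom of $\nu$ can be inner for many sources, and the preceding argument then breaks down. In that case we recover the source from the lowest point of its section.

\begin{Proposition}\label{prop:mu}
Assume that $a(x)=x-k$ with $0<k<\infty$ and that $b$ is non-decreasing. If $\mu$ has no atoms and $\supp\mu$ is bounded from below, then $\P_1=\P_2$.
\end{Proposition}

\begin{proof}
Now $\mu(C)=0$, so $m$ is carried by $M_0$. On $M_0$ we have $l=x-k$ by Proposition \ref{prop:sections}. Each $x$ has at most one inner point in $M_0$, so $(x,y)\mapsto l$ is injective there. Solving \eqref{balance} for the term in $l$ and taking variations, we get
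\begin{equation}\label{lower}
\int p\,\delta_l\,d|m|\le\int(\delta_y+q\,\delta_r)\,d|m| .
\end{equation}
Furthermore $r>x$ holds $|m|$-a.e. Indeed $|m|\le\P_1+\P_2$, and a law on $\{l,y,r\}$ which charges $y$ has mean strictly less than $r$.

Suppose that $m\ne0$, and let $x_0>-\infty$ be the least point of the support of $X_\#|m|$. Put $f(y):=(x_0-y)^+$. Then $f(r)=0$ and $f(y)\le f(l)\le k$ hold $|m|$-a.e. So \eqref{lower} yields
\[
\int\big[pf(l)+qf(r)-f(y)\big]\,d|m|\le0 .
\]
The integrand is non-negative by convexity. It is strictly positive when $l<x_0<r$, which is the case $|m|$-a.e.\ on $\{x<x_0+k\}$. Hence $|m|(\{x<x_0+k\})=0$, contradicting the choice of $x_0$.
\end{proof}

We arrive at the main result.

\begin{Theorem}\label{thm:main}
Assume \eqref{N} and $\Mc_G(\mu,\nu)\neq\emptyset$, and let $c$ satisfy the martingale Spence--Mirrlees condition. Then $\mathbf P_G(c)$ has exactly one solution in each of the following cases:
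\begin{enumerate}
\item[\rm(i)] $\nu$ has no atoms;
\item[\rm(ii)] $\mu$ has no atoms, $\supp\mu$ is bounded from below, $a(x)=x-k$ with $0<k<\infty$, and $b$ is non-decreasing.
\end{enumerate}
Whenever $\mu$ has no atoms, every solution is carried by three graphs: for $\mu$-a.e.\ $x$, the conditional law of $Y$ given $X=x$ is supported by at most three points. If there are three, one of them is an endpoint of $I_x$, and it can be taken to be $a(x)$ if $b$ is non-decreasing.
\end{Theorem}

\begin{proof}
A solution exists by Proposition \ref{prop:exist}. If $\P_1$ and $\P_2$ are solutions, then so is their average. By Theorem \ref{thm:monotone} the average is concentrated on a $G$-monotone set, which then carries both $\P_1$ and $\P_2$. Propositions \ref{prop:nu} and \ref{prop:mu} give $\P_1=\P_2$. The remaining claims follow from Theorem \ref{thm:monotone} and Proposition \ref{prop:sections}, since $\mu(C)=0$.
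\end{proof}

\begin{Remark}
By case {\rm(i)}, the coupling constructed in \cite{BZ26} is the only minimizer of $\E[h(Y-X)]$ in their problem, for every $h\in C^1(\R)$ with strictly convex derivative. We do not know whether \eqref{N} can be removed from case {\rm(i)}.
\end{Remark}

\section{Sharpness of the main result}

We show that Theorem \ref{thm:main} cannot be improved to match the unconstrained theory. All three examples apply to one-sided and to two-sided bounds. We begin with the number of graphs.

\begin{Proposition}\label{prop:three}
Let $\mu$ be uniform on $[0,\frac14]$, let
\[
\P(dx,dy):=\mu(dx)\Big[\big(\tfrac14-\tfrac x2\big)\delta_{x-1}+\tfrac12\delta_{-x}+\big(\tfrac14+\tfrac x2\big)\delta_{x+1}\Big](dy),
\]
and let $\nu$ be its second marginal, which has a density. Then $\P$ is the only element of $\Mc_{G(1,1)}(\mu,\nu)$. It is also the only solution of $\mathbf P_{G(1,\infty)}(c)$ for $c(x,y)=xy^2$.
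\end{Proposition}

\begin{proof}
Clearly $\P\in\Mc_{G(1,1)}(\mu,\nu)$. The support of $\nu$ consists of the intervals $[-1,-\frac34]$, $[-\frac14,0]$ and $[1,\frac54]$. Under $\P$ we have $X=T(Y)$, where $T(y)$ equals $y+1$, $-y$ and $y-1$ on these intervals respectively.

For $y\in\supp\nu$, the point $T(y)$ is the unique minimizer of $(x+y)^2$ over all $x\in[0,\frac14]$ with $|y-x|\le1$. The expectation of $(X+Y)^2$ equals $3\E[X^2]+\E[Y^2]$ under every martingale coupling. So every element of $\Mc_{G(1,1)}(\mu,\nu)$ satisfies $X=T(Y)$, and hence equals $\P$.

Next, $T(y)$ is the unique maximizer over all $x\in[0,\frac14]$ with $x\le y+1$ of
\[
\int_0^x(y+s)(y-s-1)\,ds=xy^2-xy-\frac{x^2}2-\frac{x^3}3 ,
\]
as the sign of the integrand shows. The last three terms have the same expectation under all martingale couplings. This proves the second claim.
\end{proof}

\begin{Remark}
Suppose that $\mu$ has no atoms and that the least value $k_*$ of $\|Y-X\|_{L^\infty(\P)}$ over $\Mc(\mu,\nu)$ is finite and positive. It is attained by compactness. Theorem \ref{thm:main}, applied to $G(k_*,k_*)$ and $c(x,y)=\tanh(x)\sqrt{1+y^2}$, shows that it is attained by a plan on three graphs. By Proposition \ref{prop:three}, there need not be a minimizer on two graphs. This is a martingale counterpart of the existence of optimal maps for the $\infty$-Wasserstein distance \cite{CDJ08}.
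\end{Remark}

The next example shows that the common optimizer found in \cite{BZ26} does not persist for general marginals. For $w>1$, the payoff $c_w(x,y):=w^{x-y}$ satisfies the martingale Spence--Mirrlees condition and depends only on the increment.

\begin{Proposition}\label{prop:depends}
Let $G=G(3,k')$ with $3\le k'\le\infty$. There are $\mu,\nu$ with smooth, compactly supported densities such that $\Mc_G(\mu,\nu)\ne\emptyset$ and no plan solves both $\mathbf P_G(c_{3/2})$ and $\mathbf P_G(c_3)$.
\end{Proposition}

\begin{proof}
First let $\mu_0$ be uniform on $\{-1,0,1\}$, and let $\nu_0$ give the weights $\frac16(1,2,2,1)$ to the points $(-3,-1,1,3)$. Write measures on these four points as vectors, and put $U:=(1,-2,1,0)$ and $V:=(0,1,-2,1)$. The source $1$ cannot be sent to $-3$. So the conditional laws of any plan in $\Mc_G(\mu_0,\nu_0)$ have the form
\begin{gather*}
K_{-1}=(0,1,0,0)+sU+uV,\qquad K_1=(0,0,1,0)+tV,\\
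K_0=(\tfrac12,0,0,\tfrac12)-sU-(u+t)V .
\end{gather*}
Their non-negativity implies $s,u,t\ge0$ and $u+t\le\min(2s,\frac12)$. The expected payoff equals a constant plus
\[
\tfrac13(w-1)\big(w-w^{-1}\big)^2\Big(\frac tw-s-\frac u{w^2}\Big).
\]
Under these inequalities, the unique maximizer $(s,u,t)$ is $(0,0,0)$ if $w>2$, and it is $(\frac14,0,\frac12)$ if $w<2$. Both triples define plans with $|Y-X|\le3$. So the two problems have no common solution for $(\mu_0,\nu_0)$.

Now let $\mu_\eps,\nu_\eps$ be the convolutions of $\mu_0,\nu_0$ with one smooth probability density supported in $[-\eps,\eps]$. Adding the same independent noise to $X$ and $Y$ preserves the martingale property and the increment. Hence $\Mc_G(\mu_\eps,\nu_\eps)\ne\emptyset$, and the value of $\mathbf P_G(c_w)$ for $(\mu_\eps,\nu_\eps)$ is at least its value for $(\mu_0,\nu_0)$. Suppose that common solutions exist along a sequence $\eps\to0$. Any weak limit point then belongs to $\Mc_G(\mu_0,\nu_0)$ and solves both problems, a contradiction.
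\end{proof}

For $w=2$, the discrete problem in this proof has more than one solution. Our last result shows that uniqueness can fail even if $\mu$ has a density. In particular, the bound on $\supp\mu$ in Theorem \ref{thm:main}\,(ii) cannot be dropped.

\begin{Proposition}\label{prop:nonunique}
Let $G=G(1,k')$ with $1\le k'\le\infty$. There are marginals $\mu,\nu$ with moments of all orders, where $\mu$ has a bounded density, and a payoff $c$ of polynomial growth satisfying the martingale Spence--Mirrlees condition, such that $\mathbf P_G(c)$ has more than one solution.
\end{Proposition}

\begin{proof}
\emph{Step 1: the marginals.} The map $\sigma(z):=-3z/(3-8z)$ is a decreasing involution near $0$, with $\sigma(0)=0$ and $\sigma'(0)=-1$. For a small $\eps>0$ let $J:=[\sigma(\eps),\eps]$, so that $\sigma(J)=J$. All terms $O(\eps)$ below are uniform in the other variables. Put $\sigma_n:=\sigma$ for integers $n\le0$, and $\sigma_1:=0$.

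Let $\mu$ have a density proportional to $3^n$ on $n+J$ for each integer $n\le1$, and zero elsewhere. Let $\Gamma$ be the set whose section at $x=n+z$, $z\in J$, consists of the three points
\[
n+z-1\;<\;n+\sigma_n(z)\;<\;n+\tfrac12 .
\]
Let $\P$ be the martingale plan with first marginal $\mu$ which is carried by $\Gamma$ and gives conditional probability $\frac12$ to the middle point. The other two conditional probabilities are $\frac16+O(\eps)$ and $\frac13+O(\eps)$, and $|Y-X|\le1$. The second marginal $\nu$ of $\P$ is carried by the intervals $n+J$ ($n\le0$), the points $n+\frac12$ ($n\le1$), and the point $1$.

\emph{Step 2: a second plan on $\Gamma$.} The middle point is the average of the outer two, with weight
\[
p_n(z):=\frac{\frac12-\sigma_n(z)}{\frac32-z}
\]
on the lower one. For $n\le0$ we find $p_n(z)=1/(3-8z)$, and therefore $p_n(z)\,p_n(\sigma(z))=\frac19$.

Given a signed measure $m_1$ on $J$, define $m_n:=\sigma_\#(p_{n+1}m_{n+1})$ for $n\le0$. Then $m_{n-2}=m_n/9$ for $n\le0$. Choose $m_1\ne0$ with a bounded density and subject to the three linear conditions $m_1(J)=m_0(J)=m_{-1}(J)=0$. For every $n\le1$ we then have
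\begin{equation}\label{zero}
m_n(J)=0,\qquad \int p_n\,dm_n=m_{n-1}(J)=0 ,
\end{equation}
and the density of $m_n$ is bounded by a constant times $3^n$. Set
\[
\Delta:=\sum_{n\le1}\int_J\delta_{n+z}\otimes\Big(\delta_{n+\sigma_n(z)}-p_n(z)\,\delta_{n+z-1}-(1-p_n(z))\,\delta_{n+\frac12}\Big)\,m_n(dz).
\]
Each bracket has mass zero and first moment zero. On $n+J$, $n\le0$, the second marginal of $\Delta$ is a translate of $\sigma_\#m_n-p_{n+1}m_{n+1}=0$. At the points $n+\frac12$ and $1$ it vanishes by \eqref{zero}. So for small $t>0$, the measure $\P+t\Delta$ is an element of $\Mc_G(\mu,\nu)$ which is carried by $\Gamma$ and differs from $\P$.

\emph{Step 3: the payoff.} Put $g_{n,z}(v):=(v-\sigma_n(z))(v-\frac12)$. For $n\le0$ and $v\in J$, define
\begin{equation}\label{H}
H_n(v):=-\int_{\sigma(v)}^{\eps}g_{n,z}(v)\,dz-\int_{\sigma(\eps)}^{v}g_{n+1,z}(v-1)\,dz .
\end{equation}
This function is the same for all $n<0$. Differentiating, and using $g_{n,\sigma(v)}(v)=0$, we find on $J$ that
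\[
H_n=O(\eps),\qquad H_n'=-\tfrac32+O(\eps),\qquad H_n''=\tfrac{11}2-\tfrac32\sigma_{n+1}'(0)+O(\eps)>0 .
\]
Outside $J$, define $H_n(v)$ as the tangent line at the nearer endpoint of $J$, plus ${\rm dist}(v,J)^2+32\big((v-\frac12)^+\big)^2$. Then $H_n$ is strictly convex on $\R$, with $H_n(\frac12)=-\frac12+O(\eps)$ and $H_n(\frac34)=\frac{23}{16}+O(\eps)$. In particular $H_n>0$ on $[\frac34,\infty)$.

Let $|J|$ be the length of $J$, and define $c(x,y):=\int_0^x\dot c(s,y)\,ds$, where
\[
\dot c(s,y):=\begin{cases}
g_{n,s-n}(y-n)&\text{if }s\in n+J,\ n\le1,\\
H_n(y-n)/(1-|J|)&\text{if $s$ lies between $n+J$ and $n+1+J$},\ n\le0,\\
y^2&\text{if }s>1+\eps .
\end{cases}
\]
Each $\dot c(s,\cdot)$ is strictly convex. So $c$ satisfies the martingale Spence--Mirrlees condition. It is continuous and has polynomial growth.

\emph{Step 4: optimality.} We claim that for every $(x,y)\in\Gamma$,
\begin{equation}\label{dual}
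c(x,y)=\psi(y):=\sup\{c(\tilde x,y):\tilde x\in\supp\mu,\ \tilde x\le y+1\}.
\end{equation}
There are three cases.

$\bullet$ Let $y=n+v$ with $n\le0$ and $v\in J$. Its sources in $\Gamma$ are $n+\sigma(v)$ and $n+1+v=y+1$. The function $c(\cdot,y)$ increases up to $n+\sigma(v)$, decreases on the rest of $n+J$, and increases on $n+1+J$. By \eqref{H} it takes the same value at the two sources. This proves \eqref{dual}.

$\bullet$ Let $y=n+\frac12$ with $n\le1$. Its sources are the points of $n+J$. The function $c(\cdot,y)$ increases to the left of $n+J$ and is constant on $n+J$. If $n\le0$, then on $n+1+J$ it equals $c(n,y)+H_n(\frac12)+O(\eps)<c(n,y)$. All further points of $\supp\mu$ exceed $y+1$.

$\bullet$ Let $y=1$. Its sources are the points of $1+J$. The function $c(\cdot,y)$ increases to the left of $1+J$ and is constant on $1+J$.

By \eqref{dual}, $\psi\in L^1(\nu)$. Every plan in $\Mc_G(\mu,\nu)$ has expected payoff at most $\nu(\psi)$, and plans carried by $\Gamma$ attain this value. Hence $\P$ and $\P+t\Delta$ are both solutions.
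\end{proof}

\end{document}
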